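# Cross-Polytope Hashing with Three Hadamard Transforms via Concentration of Quadratic Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structured random matrices often replace dense ones to make similarity search faster. Andoni, Indyk, Laarhoven, Razenshteyn and Schmidt (2015) proved that cross-polytope hashing with a Gaussian matrix is asymptotically optimal for angular distance. They implemented it, however, with a product $HD_3HD_2HD_1$ of Hadamard and random sign matrices. They observed that three blocks act like a uniform rotation while two do not, and left the proof open. We prove both statements. For all pairs of unit vectors bounded away from antipodal, three blocks reproduce the Gaussian collision probability with *relative* error $d^{-1/4+o(1)}$ in dimension $d$. With two blocks, at every distance some pair collides less often by a factor of at least $d^{1/2-o(1)}$. The positive result extends to concatenated and multiprobe hashes and to the joint hash values of many points. The proof combines a dyadic expansion of quadratic forms with a Gaussian comparison for polyhedra that stays accurate for very rare events.

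## 1 Introduction

Locality-sensitive hashing (LSH) answers near neighbor queries using random partitions in which close points share a cell more often than distant ones (Indyk and Motwani, 1998). On the unit sphere of $\mathbb R^d$, a leading method is the *cross-polytope hash* (Terasawa and Tanaka, 2007). It maps $x$ to $h(Rx)$, where $R$ is a random matrix and $h(z)$ is the vertex $v\in\{\pm e_i\}$ that maximizes $\langle v,z\rangle$.

Let $p_d(\tau)$ be the probability that two unit vectors at distance $\tau$ collide when $R$ has i.i.d. Gaussian entries. Andoni et al. (2015) proved that
$$p_d(\tau)=d^{-\kappa(\tau)+o(1)},\qquad \kappa(\tau)=\frac{\tau^2}{4-\tau^2},$$
which gives an asymptotically optimal LSH exponent. Since a Gaussian matrix takes order $d^2$ operations to apply, their algorithm and the FALCONN library use instead
$$R_3=HD_3HD_2HD_1 .$$
Here $H$ is the normalized Walsh–Hadamard matrix and the $D_i$ are independent diagonal matrices of uniform signs. They reported from experiments that $R_3$ is equivalent to a uniform rotation as $d\to\infty$, and that $R_2=HD_2HD_1$ is not. They left open a rigorous analysis.

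The difficulty is that a collision is a rare event involving all coordinates of both images. Its probability can be smaller than any prescribed power of $1/d$, so the additive error of a central limit theorem is too large.

We solve the problem with an approach that Wang, Zhang and Dobriban (2024) developed for inference in sketched least squares and PCA. They reduce those problems to quadratic forms $x^\top S^\top Sy-x^\top y$ of a sketch $S$. For Hadamard sketches, they condition on all but the last layer of randomness, and evaluate the conditional variance by a dyadic expansion of the entries of $H$.

In hashing, once we condition on $D_1$ and $D_2$, every covariance between distinct output coordinates is such a quadratic form. The dyadic expansion turns it into a sum of independent signs. It then remains to pass from covariances to rare events.

### 1.1 Contributions

1. **Three blocks suffice.** The matrix $R_3$ has the collision probabilities of a Gaussian matrix and of a uniform rotation, up to a factor $1+o(1)$, with no delocalization assumption on the data (Theorem 1). This extends to partial, concatenated and multiprobe hashes, and to polynomially many points at once (Theorems 4 and 5).

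2. **Two blocks do not suffice.** At every distance, $R_2$ loses a polynomial factor on some pair (Theorem 9). Its LSH exponent is therefore strictly worse. A random permutation between the two blocks repairs this (Lemma 7).

3. **Gaussian approximation for rare polyhedral events.** The positive results follow from one comparison theorem (Theorem 2). It gives vanishing relative error for probabilities as small as $\exp(-o(d^{1/9}))$.

### 1.2 Related Work

The closest analyses of $R_3$ are by Choromanski et al. (2016) and Bojarski et al. (2017). They identify the roles of the blocks, which we also use. The first flattens the input, as in Ailon and Chazelle (2009), the second decorrelates, and the third supplies independent summands. Their guarantee for hashing has an additive error of Berry–Esseen size for each pair of hash values. Each such pair has Gaussian probability at most $1/(2d)$, so this does not determine the collision exponent.

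Kennedy and Ward (2017) obtain the optimal exponent for a different hash, which applies a dense random matrix after a fast dimension reduction. Dasgupta, Kumar and Sarlós (2011) use two Hadamard transforms, a permutation and a Gaussian diagonal for Euclidean LSH. The permutation in Lemma 7 comes from their construction.

Recent work on products of Hadamard blocks treats the approximation of rotations by two blocks (Zilca and Mendelson, 2026), quantization (Ben-Basat et al., 2026), and subspace embeddings (Yang, 2026). To our knowledge, none of it gives relative errors for collision probabilities.

Our comparison uses Lindeberg replacement and Gaussian interpolation for a smoothed maximum, following Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013). Harsha, Klivans and Meka (2012) and Chernozhukov et al. (2022) prove additive bounds for polytopes and maxima. Kuchibhotla, Mukherjee and Banerjee (2021) study large deviations of maxima. Our proof pays for each replacement by moving a threshold, so no additive error accumulates.

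### 1.3 A Concrete Result

The following theorem answers the question of Andoni et al. (2015).

**Theorem 1 (Collision Probability with Three Blocks).** *Fix $\delta>0$ and let $d\to\infty$ through powers of two. Uniformly over unit vectors $x,y$ with $\tau=\|x-y\|_2\le2-\delta$,*
$$\mathbb P\big(h(R_3x)=h(R_3y)\big)=\Big(1+O_\delta\big(d^{-1/4}\log^{9/4}d\big)\Big)\,p_d(\tau).$$
*The same holds with a uniform orthogonal matrix in place of $R_3$. For fixed $\tau\in(0,2)$ and $\rho=1-\tau^2/2$, all these probabilities are asymptotic to*
$$\frac{\Gamma\big(1/(1+\rho)\big)^2}{\sqrt{1-\rho^2}}\;(2d)^{-\kappa(\tau)}\,(4\pi\log d)^{-\rho/(1+\rho)}. \tag{1}$$

Some restriction near $\tau=2$ is necessary. Probabilities under $R_3$ are multiples of $2^{-3d}$, while $p_d(\tau)$ is positive and tends to zero as $\tau\to2$. Formula (1) is the signed version of a Gaussian calculation known from MAX-$k$-CUT (de Klerk, Pasechnik and Warners, 2004).

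### 1.4 Notation and Definitions

**Basics.** The letters $C,c$ denote positive absolute constants whose values may change. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, also for matrices. A *polyhedral function with $M$ pieces* has the form
$$f(z)=\max_{\nu\le M}\big(\langle \ell_\nu,z\rangle-b_\nu\big),\qquad \|\ell_\nu\|_1\le1 .$$

**Hadamard matrices.** The dimension $d\ge4$ is a power of two, which can be arranged by padding with zeros. Coordinates are indexed by binary strings, and $\oplus$ is bitwise addition modulo two. With $\chi_i(j)=(-1)^{i\cdot j}$, we have $H_{ij}=d^{-1/2}\chi_i(j)$ and
$$\chi_i\chi_{i'}=\chi_{i\oplus i'},\qquad \sum_j\chi_s(j)=d\cdot1\{s=0\}. \tag{2}$$

**Hashes.** For a nonempty set $I$ of coordinates, let $V_I=\{\pm e_i:i\in I\}$, and let $h_I(z)$ maximize $\langle v,z\rangle$ over $v\in V_I$. The *probe list* $\pi_q(z)$ consists of the $q$ vertices $\pm e_i$ having the largest inner products with $z$, in decreasing order. Ties are broken by a fixed order of the vertices. With a Gaussian matrix, $h_I$ has collision probability $p_{|I|}(\tau)$.

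**Images.** Given unit vectors $x_1,\dots,x_k$, a random orthogonal matrix $R$, and a $d\times d$ standard Gaussian matrix $G$, we write
$$X=\sqrt d\,R\,[x_1,\dots,x_k],\qquad Z=G\,[x_1,\dots,x_k].$$
Their columns are $X_a$ and $Z_a$.

## 2 Unifying Approach via Concentration of Quadratic Forms

This section states a condition on $R$ and its consequences. Proofs are in the Appendix.

### 2.1 Unifying Condition

Suppose $R=HDT$, where $D=\operatorname{diag}(\epsilon_j)$ holds independent uniform signs and $T$ is an independent random orthogonal matrix. Then
$$X_{ia}=\sum_j\epsilon_j\,\chi_i(j)\,(Tx_a)_j. \tag{3}$$
Define $Q_s(x,y)=x^\top T^\top\operatorname{diag}(\chi_s)\,Ty$. By (2),
$$\mathbb E[X_{ia}X_{i'a'}\mid T]=Q_{i\oplus i'}(x_a,x_{a'}). \tag{4}$$

For $s=0$, the form equals $x^\top y$, as in the Gaussian case. For $s\ne0$, it equals $x^\top S^\top Sy-x^\top y$, where the sketch $S$ consists of the $d/2$ rows of $\sqrt2\,T$ on which $\chi_s=1$. We need all these sketches to be accurate.

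**Condition 1 (Concentration of Quadratic Forms).** We have $R=HDT$ as above, and the following hold for all unit vectors $x,y$, all $s\neq0$ and all $\lambda>0$.

- **Flat:** $\ \mathbb P\big(\|Tx\|_\infty>\sqrt{\lambda/d}\big)\le2d\,e^{-\lambda/2}$.
- **Quad:** $\ \mathbb P\big(|Q_s(x,y)|>\lambda/\sqrt d\big)\le4d\,e^{-\lambda/4}$.

### 2.2 Gaussian Approximation under the Unifying Condition

#### 2.2.1 Polyhedra

The first result makes no assumption on the Gram matrix of the points.

**Theorem 2 (Comparison for Polyhedra).** *Assume Condition 1. Let $f$ be a polyhedral function on $\mathbb R^{d\times k}$ with $M$ pieces, and let $\max\{\log M,\log(2dk)\}\le t\le cd$. With $\eta=Ct^{5/4}d^{-1/4}$,*
$$\mathbb P(f(Z)\le-\eta)-e^{-t}\le\mathbb P(f(X)<0)\le\mathbb P(f(X)\le0)\le\mathbb P(f(Z)\le\eta)+e^{-t}.$$

A crude lower bound on the Gaussian probability turns this into a relative error.

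**Corollary 3 (Relative Error).** *Suppose in addition that $t\le cd^{1/9}$ and $\mathbb P(f(Z)\le-1/4)\ge e^{-t}$. Then both $\mathbb P(f(X)<0)$ and $\mathbb P(f(X)\le0)$ equal*
$$\big(1+O(t^{9/4}d^{-1/4})\big)\,\mathbb P(f(Z)\le0).$$

#### 2.2.2 Hashing

Take a query $x_1$ and a data point $x_2$. Multiprobe schemes also inspect vertices that nearly win for the query. They rank the bucket of $x_2$ using the gap
$$\Delta_I(X)=\max_{i\in I}|X_{i1}|-\langle h_I(X_2),X_1\rangle .$$

**Theorem 4 (Collisions and Gaps).** *Assume Condition 1. Let $\|x_1-x_2\|_2=\tau<2$, and let $I_1,\dots,I_L$ be disjoint nonempty sets of coordinates. Suppose that*
$$\varepsilon:=\Big(\frac{L\log d}{2-\tau}\Big)^{9/4}d^{-1/4}\le c .$$
*Then*
$$\mathbb P\big(h_{I_l}(X_1)=h_{I_l}(X_2)\text{ for all }l\big)=(1+O(\varepsilon))\prod_{l=1}^Lp_{|I_l|}(\tau).$$
*Moreover, uniformly in $g_1,\dots,g_L\ge0$,*
$$\mathbb P\big(\Delta_{I_l}(X)\le g_l\text{ for all }l\big)=(1+O(\varepsilon))\prod_{l=1}^L\mathbb P\big(\Delta_{I_l}(Z)\le g_l\big).$$

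Sets of size one give the hyperplane hash of Charikar (2002). The next result compares every joint outcome for many points.

**Theorem 5 (Joint Law of Probe Lists).** *Assume Condition 1 and $d\ge C$. Let $\sigma>0$ be the smallest eigenvalue of the Gram matrix of $x_1,\dots,x_k$, and suppose $k,q,1/\sigma\le d^{1/50}$. For any lists $\Lambda_1,\dots,\Lambda_k$, each consisting of $q$ vertices on distinct coordinates,*
$$\mathbb P\big(\pi_q(X_a)=\Lambda_a\text{ for all }a\big)=\big(1+O(d^{-1/40})\big)\,\mathbb P\big(\pi_q(Z_a)=\Lambda_a\text{ for all }a\big).$$
*In particular, the two joint laws are within $O(d^{-1/40})$ in total variation.*

## 3 Results for Specific Random Rotations

### 3.1 Three Hadamard Blocks

**Lemma 6 (Quadratic Forms for Three Blocks).** *The matrix $R_3$ satisfies Condition 1, with $T=HD_2HD_1$.*

Condition 1 is preserved when $T$ is multiplied on the right by an independent orthogonal matrix. Hence Section 2 applies to any number of blocks greater than or equal to three.

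### 3.2 Two Hadamard Blocks and a Permutation

**Lemma 7 (Quadratic Forms with a Permutation).** *If $\Pi$ is an independent uniform permutation matrix, then $HD_2\Pi HD_1$ satisfies Condition 1.*

### 3.3 Uniform Orthogonal Matrices

**Lemma 8 (Comparison for Uniform Rotations).** *If $R$ is uniform on the orthogonal group, the conclusions of Theorem 2 and Corollary 3 hold whenever $k\le t$. The conclusions of Theorems 4 and 5 also hold.*

### 3.4 Two Hadamard Blocks

For $R_2$, the property **Quad** fails on sparse inputs, and this changes the collision exponent.

**Theorem 9 (Failure of Two Blocks).** *Fix $\tau\in(0,2)$. There are unit vectors $x,y$ at distance $\tau$, supported on two coordinates, such that*
$$\mathbb P\big(h(R_2x)=h(R_2y)\big)\le d^{-\kappa(\tau)-1/2+o(1)} .$$

One block fails as well. For $s\neq 0$, the images of $\sqrt{1-\tau^2/4}\,e_0\pm(\tau/2)e_s$ under $HD_1$ attain their largest absolute values on complementary halves of the coordinates. These points never collide.

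## 4 Computational Considerations

Fix $0<r_1<r_2<2$. For the hash $x\mapsto h(Rx)$, let $P_1$ be the infimum of the collision probability over pairs at distance at most $r_1$. Let $P_2$ be its supremum over pairs at distance at least $r_2$. The standard LSH index on $N$ points uses $O(N^\varrho/P_1)$ tables, where $\varrho=\log P_1/\log P_2$.

**Corollary 10 (LSH Exponents).** *As $d\to\infty$, the exponent $\varrho$ behaves as in the last column below.*

| Matrix | Operations per hash | Exponent $\varrho$ |
|---|---|---|
| Gaussian or uniform orthogonal | $O(d^2)$ | $\kappa(r_1)/\kappa(r_2)+o(1)$ |
| $HD_3HD_2HD_1$ | $3d\log_2d+O(d)$ | $\kappa(r_1)/\kappa(r_2)+o(1)$ |
| $HD_2\Pi HD_1$ | $2d\log_2d+O(d)$ | $\kappa(r_1)/\kappa(r_2)+o(1)$ |
| $HD_2HD_1$ | $2d\log_2d+O(d)$ | at least $(\kappa(r_1)+\frac12)/\kappa(r_2)-o(1)$ |

Take $r_2=\sqrt2$ and an approximation factor $\gamma=r_2/r_1$. Three blocks then attain $1/(2\gamma^2-1)$, the optimal exponent of Andoni et al. (2015). With two blocks, the limiting exponent exceeds $1/2$ for every $\gamma$.

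## 5 Summary

Three is the smallest number of randomized Hadamard blocks for which cross-polytope hashing has the collision probabilities of a uniform rotation. The proof needs only flatness and concentration of quadratic forms, so it also covers multiprobe hashing and a permuted transform with two blocks. We have not tracked constants, and we do not claim that the rate $d^{-1/4}$ is optimal.

## 6 Appendix

### 6.1 Technical Reminders

We use four standard facts.

**Hoeffding's inequality.** For independent uniform signs,
$$\mathbb P\Big(\Big|\sum_j\epsilon_ja_j\Big|>u\Big)\le2\exp\big(-u^2/(2\|a\|_2^2)\big).$$

**Gaussian interpolation.** Let $Z,Z'$ be independent centered Gaussian vectors, and put $Z^{(r)}=\sqrt{1-r}\,Z'+\sqrt r\,Z$. If $F$ has bounded continuous derivatives up to order two, then for $0<r<1$,
$$\frac{\mathrm d}{\mathrm dr}\mathbb EF(Z^{(r)})=\frac12\big\langle\operatorname{Cov}Z-\operatorname{Cov}Z',\ \mathbb E\nabla^2F(Z^{(r)})\big\rangle .$$

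**Log-concavity** (Prékopa, 1973). If $Z$ is Gaussian and $f$ is convex, then $r\mapsto\mathbb P(f(Z)\le r)$ is log-concave.

**Gaussian matrices** (Davidson and Szarek, 2001). For $k\le d$, the singular values of a $d\times k$ standard Gaussian matrix lie within $\sqrt k+u$ of $\sqrt d$ with probability at least $1-2e^{-u^2/2}$. Each row has norm at most $\sqrt k+u$ with probability at least $1-e^{-u^2/2}$.

### 6.2 Proof of Theorem 2

We first treat sums of deterministic vectors with random signs.

**Lemma 11 (Comparison by Moving the Threshold).** *Let $f$ be a polyhedral function on $\mathbb R^n$ with $M$ pieces, and let $\max\{1,\log M\}\le t\le cd$. Let $X=\sum_{j=1}^d\epsilon_jW_j$ and let $Z$ be a centered Gaussian vector, where*
$$\|W_j\|_\infty\le4\sqrt{t/d},\qquad\|\operatorname{Cov}X-\operatorname{Cov}Z\|_\infty\le16t/\sqrt d .$$
*With $\eta=Ct^{5/4}d^{-1/4}$, for every $r\in\mathbb R$,*
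$$\mathbb P(f(X)\le r)\le\mathbb P(f(Z)<r+\eta)+2e^{-2t}.$$
*The same holds with $X$ and $Z$ exchanged.*

*Proof.* Put $\beta=(d/t)^{1/4}$ and $\phi(u)=1/(1+e^{-u})$. Define
$$\psi(z)=\log\sum_\nu e^{\beta(\langle\ell_\nu,z\rangle-b_\nu)},\qquad F_u(z)=\phi(u-\psi(z)),\qquad B_u(z)=\partial_uF_u(z)>0 .$$

*Derivative bounds.* From $\phi'=\phi(1-\phi)$ we get $|\phi''|\le\phi'$ and $|\phi'''|+|\phi''''|\le C\phi'$. Also $|\psi(z+w)-\psi(z)|\le\beta\|w\|_\infty$. Hence
$$\big|\log B_{u+v}(z+w)-\log B_u(z)\big|\le|v|+\beta\|w\|_\infty . \tag{5}$$

Draw $\nu$ with probability proportional to the terms in the sum defining $\psi(z)$. The $m$-th derivative of $\psi$ in the direction $w$ is the $m$-th cumulant of $\beta\langle\ell_\nu,w\rangle$. For $m\le4$, it is therefore at most $C(\beta\|w\|_\infty)^m$ in absolute value. Likewise, $\nabla\psi=\beta\,\mathbb E\ell_\nu$ and $\nabla^2\psi=\beta^2\operatorname{Cov}\ell_\nu$, so $\|\nabla\psi\|_1\le\beta$ and $\|\nabla^2\psi\|_1\le2\beta^2$. The chain rule gives
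$$|\partial_w^4F_u(z)|\le C(\beta\|w\|_\infty)^4B_u(z),\qquad\|\nabla^2F_u(z)\|_1\le3\beta^2B_u(z). \tag{6}$$
Thus derivatives in $z$ are bounded pointwise by the derivative in the threshold $u$.

*Replacing the signs.* We have $\beta\|W_j\|_\infty\le4(t/d)^{1/4}\le1$. Let one of $\zeta,\zeta'$ be a uniform sign and the other a standard normal variable. By (5) and (6), the fourth derivative of $s\mapsto F_u(z+sW_j)$ is at most $C(t/d)e^{|s|}B_u(z)$ in absolute value. The first three moments of $\zeta$ and $\zeta'$ agree, so Taylor's theorem gives
$$\big|\mathbb EF_u(z+\zeta W_j)-\mathbb EF_u(z+\zeta'W_j)\big|\le C(t/d)B_u(z).$$
For $0\le v\le1$, integrating $B$ over $[u,u+v]$ and using (5) gives
$$\mathbb EF_{u+v}(z+\zeta'W_j)-\mathbb EF_u(z+\zeta'W_j)\ge v\,\mathbb E\big[e^{-1-|\zeta'|}\big]\,B_u(z).$$
Choose $v=C_0t/d$ with $C_0$ large. Then $v\le1$ if $c$ is small enough, and for all $u$ and $z$,
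$$\mathbb EF_u(z+\zeta W_j)\le\mathbb EF_{u+v}(z+\zeta'W_j).$$

Apply this to each summand in turn, conditioning on the others. For $Z'=\sum_jg_jW_j$ with independent standard normal $g_j$, we obtain
$$\mathbb EF_u(X)\le\mathbb EF_{u+C_0t}(Z'),$$
and the same inequality with $X$ and $Z'$ exchanged.

*Replacing the covariance.* Take $Z'$ independent of $Z$, and note that $\operatorname{Cov}Z'=\operatorname{Cov}X$. Gaussian interpolation and (6) give
$$\frac{\mathrm d}{\mathrm dr}\mathbb EF_{u+24tr}(Z^{(r)})\ge\Big(24t-\frac32\beta^2\frac{16t}{\sqrt d}\Big)\,\mathbb EB_{u+24tr}(Z^{(r)})\ge0,$$
since the bracket equals $24(t-\sqrt t)$. The roles of $Z$ and $Z'$ can again be exchanged. With $C_1=C_0+24$, we conclude that for all $u$,
$$\mathbb EF_u(X)\le\mathbb EF_{u+C_1t}(Z),\qquad\mathbb EF_u(Z)\le\mathbb EF_{u+C_1t}(X). \tag{7}$$

*Removing the smoothing.* We have $\beta f\le\psi\le\beta f+t$ and $\phi(-2t)=1-\phi(2t)\le e^{-2t}$. Therefore
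$$1\{\beta f\le u-3t\}-e^{-2t}\le F_u\le1\{\beta f<u+2t\}+e^{-2t}.$$
Use this in (7) with $u=\beta r+3t$. The lemma follows with $\eta=(C_1+5)t/\beta$. ∎

To prove Theorem 2, take $\lambda=16t$ in Condition 1. The bounds in **Flat** and **Quad** hold for all the points, all pairs of points and all $s\ne0$, except with probability at most
$$2dk\,e^{-8t}+4d(d-1)k^2e^{-4t}\le(2dk)^2e^{-4t}\le e^{-2t}.$$

Condition on a matrix $T$ for which they hold. By (3), $X=\sum_j\epsilon_jW_j$ with $(W_j)_{ia}=\chi_i(j)(Tx_a)_j$, so $\|W_j\|_\infty\le4\sqrt{t/d}$. The Gaussian covariances are $\mathbb EZ_{ia}Z_{i'a'}=1\{i=i'\}\,x_a^\top x_{a'}$. By (4), those of $X$ differ from them by at most $16t/\sqrt d$.

Apply Lemma 11 with $r=0$, and its exchanged form with $r=-\eta$. After averaging over $T$, the additive error is at most $3e^{-2t}\le e^{-t}$. ∎

### 6.3 Proof of Corollary 3

The function $r\mapsto\log\mathbb P(f(Z)\le r)$ is concave and nondecreasing. It takes values in $[-t,0]$ for $r\ge-1/4$, so its slope on $[-1/8,\infty)$ is at most $8t$.

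Apply Theorem 2 with $2t$ in place of $t$. For small $c$, we have $\eta\le t\eta\le1/8$. Hence
$$\mathbb P(f(Z)\le\pm\eta)=(1+O(t\eta))\,\mathbb P(f(Z)\le0).$$
The additive error $e^{-2t}$ is at most $d^{-1}\mathbb P(f(Z)\le0)$. Finally, $t\eta=O(t^{9/4}d^{-1/4})$. ∎

### 6.4 Proof of Theorem 4

Fix vertices $v_l\in V_{I_l}$ for $l\le L$. For a matrix $z$ with columns $z_1,z_2$, let $f(z)$ be the maximum of
$$\tfrac12\big(\langle v-v_l,z_1\rangle-g_l\big)\quad\text{and}\quad\tfrac12\langle v-v_l,z_2\rangle$$
over all $l$ and all $v\in V_{I_l}\setminus\{v_l\}$. This is a polyhedral function with at most $4d$ pieces.

Consider the event that $h_{I_l}(z_2)=v_l$ and $\Delta_{I_l}(z)\le g_l$ for all $l$. It contains $\{f<0\}$ and is contained in $\{f\le0\}$. When all $g_l=0$, the same is true of the event that both columns hash to $(v_1,\dots,v_L)$. Each piece has positive variance under $Z$, so $\mathbb P(f(Z)=0)=0$.

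We check the lower bound required by Corollary 3. Let $b=\sqrt{2\log(8d)}$. With probability at least $1/2$, all entries of $Z$ outside the $L$ selected rows are at most $b$ in absolute value.

Put $\alpha=\sqrt{1-\tau^2/4}$. The two numbers $\langle v_l,Z_1\rangle$ and $\langle v_l,Z_2\rangle$ have the joint law of $\alpha A\pm(\tau/2)B$, where $A,B$ are independent standard normal variables. Both are at least $b+1$ when $\alpha A\ge b+2$ and $|B|\le1$. This has probability at least $\exp(-C\alpha^{-2}\log d)$.

The rows of $Z$ are independent and $\alpha^2\ge(2-\tau)/2$. Thus
$$\mathbb P(f(Z)\le-1/2)\ge e^{-t},\qquad t=\frac{CL\log d}{2-\tau}.$$
Apply Corollary 3 and sum over the disjoint outcomes $(v_1,\dots,v_L)$. The resulting Gaussian probabilities factor over $l$, because the sets $I_l$ are disjoint. ∎

### 6.5 Proof of Theorem 5

Write $\Lambda_a=(v_{a,1},\dots,v_{a,q})$. Let $f(z)$ be the maximum, over all $a$, of
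$$\tfrac12\langle v_{a,j+1}-v_{a,j},z_a\rangle\quad(j<q),\qquad\tfrac12\langle v-v_{a,q},z_a\rangle\quad(v\notin\Lambda_a).$$
There are at most $2dk$ pieces. As before, the event of interest lies between $\{f<0\}$ and $\{f\le0\}$, and $\mathbb P(f(Z)=0)=0$.

Let $I$ be the set of coordinates appearing in the lists, so $|I|\le kq$. Put $b=\sqrt{2\log(4dk)}$, and let $z^*$ have columns
$$z_a^*=\sum_{j=1}^q(b+q+1-j)\,v_{a,j}.$$
We have $f(z)\le-1/4$ whenever the entries of $z$ are within $1/4$ of those of $z^*$ on the rows in $I$, and at most $b$ in absolute value elsewhere.

For $Z$, the second requirement has probability at least $1/2$ and is independent of the first. The first describes a box of volume $2^{-k|I|}$. The Gram matrix has determinant at most one, so the Gaussian density on this box is at least
$$(2\pi)^{-k|I|/2}\exp\Big(-\frac{kq(b+q+1)^2+k^2q}{2\sigma}\Big).$$
Hence $\mathbb P(f(Z)\le-1/4)\ge e^{-t}$ with $t=Cd^{1/10}$. Corollary 3 gives the relative error $O(d^{9/40-1/4})=O(d^{-1/40})$.

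The outcomes considered carry all the Gaussian probability. Summing over them gives the bound in total variation. ∎

### 6.6 Proof of Lemma 6

Let $a=HD_1x$ and $a'=HD_1y$, which are unit vectors. Hoeffding's inequality and a union bound give
$$\mathbb P\big(\|a\|_\infty>\sqrt{\lambda/d}\big)\le2d\,e^{-\lambda/2}. \tag{8}$$
The same argument, conditionally on $D_1$, proves **Flat** for $Tx=HD_2a$.

Write $D_2=\operatorname{diag}(\xi_i)$ and fix $s\ne0$. By (2),
$$Q_s(x,y)=\sum_{i,i'}\xi_i\xi_{i'}a_ia'_{i'}\,\frac1d\sum_j\chi_{s\oplus i\oplus i'}(j)=\sum_{\{i,\,i\oplus s\}}\xi_i\xi_{i\oplus s}\big(a_ia'_{i\oplus s}+a_{i\oplus s}a'_i\big).$$
The $d/2$ pairs $\{i,i\oplus s\}$ are disjoint, so the products $\xi_i\xi_{i\oplus s}$ are independent uniform signs. The squares of their coefficients sum to at most
$$2\sum_ia_i^2(a'_{i\oplus s})^2\le2\|a\|_\infty^2 .$$
If $\|a\|_\infty^2\le\lambda/d$, Hoeffding's inequality bounds the conditional probability of $|Q_s(x,y)|>\lambda/\sqrt d$ by $2e^{-\lambda/4}$. Together with (8), this proves **Quad**. ∎

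### 6.7 Proof of Lemma 7

Here $T=\Pi HD_1$, so **Flat** follows from (8). Put $m_j=a_ja'_j$, with $a,a'$ as above. Then $Q_s(x,y)=\sum_j\chi_s(j)m_{\pi(j)}$ for a uniform permutation $\pi$.

Match the coordinates $j$ having $\chi_s(j)=1$ with the coordinates $j'$ having $\chi_s(j')=-1$. On each matched pair, independently exchange the two values of $\pi$ with probability $1/2$. This preserves the law of $\pi$. Given $D_1$ and the original permutation, the form becomes a sum of independent signs with coefficients $m_{\pi(j)}-m_{\pi(j')}$. Their squares sum to at most $2\sum_jm_j^2\le2\|a\|_\infty^2$. Now **Quad** follows as in Lemma 6. ∎

### 6.8 Proof of Lemma 8

Write $[x_1,\dots,x_k]=UK$, where $U$ is $d\times k$ with orthonormal columns and $K$ has unit columns. Then $G'=GU$ is standard Gaussian, and $G'(G'^\top G')^{-1/2}$ has the law of $RU$. We may therefore couple
$$Z=G'K,\qquad X=\sqrt d\,G'(G'^\top G')^{-1/2}K .$$

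Use the bounds of Section 6.1 with $u=\sqrt{6t}$ and $k\le t\le cd$. Except with probability $(d+2)e^{-3t}\le e^{-t}$, every row of $G'$ has norm at most $C\sqrt t$, and $\sqrt d(G'^\top G')^{-1/2}$ is within $C\sqrt{t/d}$ of the identity in operator norm. On this event,
$$|f(X)-f(Z)|\le\|X-Z\|_\infty\le Ct/\sqrt d<\eta,$$
after enlarging the constant in $\eta$. This proves the conclusion of Theorem 2.

Sections 6.3–6.5 use Condition 1 only through that conclusion. The values of $t$ chosen for Theorems 4 and 5 are at least $k$, so the remaining claims follow. ∎

### 6.9 Proof of Theorem 1

The comparisons follow from Theorem 4 with $L=1$, using Lemmas 6 and 8. It remains to prove (1) for $p_d(\tau)$.

Let $(U,V)$ be standard normal variables with correlation $\rho$ and joint density $\varphi_\rho$. Conditioning on the winning row gives
$$p_d(\tau)=2d\int_0^\infty\!\!\int_0^\infty\varphi_\rho(a,b)\,\mathbb P(|U|\le a,|V|\le b)^{d-1}\,\mathrm da\,\mathrm db .$$
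Choose $w$ with $\mathbb P(|U|>w)=1/d$. Then $w^2\sim2\log d$ and $e^{-w^2/2}\sim\sqrt{2\pi}\,w/(2d)$. Substitute $a=w+u/w$ and $b=w+v/w$.

The ratio $\varphi_\rho(a,b)/\varphi_\rho(w,w)$ converges to $e^{-(u+v)/(1+\rho)}$ and is bounded by it. Since $|\rho|<1$, we have $d\,\mathbb P(|U|>a,|V|>b)\to0$. The last factor in the integrand therefore converges to $\exp(-e^{-u}-e^{-v})$.

For $0\le a\le w$,
$$d\,\mathbb P(|U|>a)\ge e^{(w^2-a^2)/2}\ge e^{-u/2}.$$
So the last factor is at most $\exp(-\frac12e^{-\min(u,v)/2})$ when $\min(u,v)\le0$. This provides an integrable majorant. By dominated convergence,
$$p_d(\tau)\sim\frac{2d}{w^2}\cdot\frac{e^{-w^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}}\cdot\Gamma\Big(\frac1{1+\rho}\Big)^2 .$$
Insert the asymptotics of $w$ and use $(1-\rho)/(1+\rho)=\kappa(\tau)$ to obtain (1). ∎

### 6.10 Proof of Theorem 9

Fix $s\ne0$. Put $w_\pm=(e_0\pm e_s)/\sqrt2$ and $\alpha=\sqrt{1-\tau^2/4}$, and take
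$$x=\alpha w_++\tfrac\tau2w_-,\qquad y=\alpha w_+-\tfrac\tau2w_- .$$

Condition on $D_1$, and let $\omega$ be the product of its entries at $0$ and $s$. The vector $HD_1w_\pm$ has entries of absolute value $\sqrt{2/d}$ on $\{\chi_s=\pm\omega\}$ and vanishes elsewhere. Hence
$$A=\sqrt d\,R_2w_+\quad\text{and}\quad B=\sqrt d\,R_2w_-$$
are independent, and each of their entries is a normalized sum of $d/2$ independent signs. By (2), $A_{i\oplus s}=\omega A_i$ and $B_{i\oplus s}=-\omega B_i$.

The scaled images of $x$ and $y$ are $X=\alpha A+\frac\tau2B$ and $Y=\alpha A-\frac\tau2B$. They satisfy $X_{i\oplus s}=\omega Y_i$, so $\|X\|_\infty=\|Y\|_\infty$. A collision at $\pm e_i$ thus forces $X_i=Y_i$. This gives $B_i=0$ and $\alpha|A_i|=\|X\|_\infty$.

The central binomial bound gives $\mathbb P(B_i=0)\le2/\sqrt d$. By independence and Hoeffding's inequality, for every $b>0$,
$$\mathbb P(h(X)=h(Y))\le\mathbb P(\|X\|_\infty\le b)+4\sqrt d\,e^{-b^2/(2\alpha^2)}. \tag{9}$$

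To bound the first term, let $I$ contain one element of each pair $\{i,i\oplus s\}$. The function $j\mapsto(HD_1x)_j^2$ is a linear combination of $1$ and $\chi_s$, and is at most $2/d$. By (4), $(X_i)_{i\in I}$ has identity covariance.

Apply Lemma 11 to $f(z)=\max_{i\in I}|z_i|$, with $t=\log^2d$. For fixed $\theta\in(0,1)$ and $b=\sqrt{2(1-\theta)\log d}$, it gives
$$\mathbb P(\|X\|_\infty\le b)\le\big(1-d^{-1+\theta-o(1)}\big)^{d/2}+2e^{-2\log^2d}.$$
This decays faster than every power of $d$. The second term in (9) is $4d^{1/2-(1-\theta)/\alpha^2}$. Both bounds are uniform in $D_1$. Since $\alpha^{-2}=1+\kappa(\tau)$ and $\theta$ is arbitrary, the theorem follows. ∎

### 6.11 Proof of Corollary 10

The cells of $x\mapsto h(Rx)$ are convex cones. If two points collide, then so do all points on the shorter arc between them. Antipodal points never collide when $R$ is invertible. By extending or shortening arcs, we may compute $P_1$ and $P_2$ over pairs at distance exactly $r_1$ and $r_2$.

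The first three rows of the table now follow from Theorem 4, Lemmas 6–8 and (1).

For $R_2$, Theorem 9 gives $P_1\le d^{-\kappa(r_1)-1/2+o(1)}$. Next, average the collision probability over a uniformly rotated pair at distance $r_2$. The result is the collision probability for a uniform orthogonal matrix, so Theorem 1 gives $P_2\ge d^{-\kappa(r_2)-o(1)}$. These two bounds give the last row. ∎
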